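\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Carries, Shuffling and A Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diaconis and Fulman proved that the number of descents under repeated riffle
shuffles of $n$ cards evolves exactly as the carries do when $n$ random
integers are added. We derive their theorem from one telescoping sum, which
matches a single shuffle with a single column of digits. The proof uses only
the definitions and applies to any starting deck.
\end{abstract}

\section{Introduction}\label{sec1}

Holte \cite{Holte} discovered that the carries of ordinary addition are
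governed by an ``amazing matrix'', and Diaconis and Fulman \cite{DF1} found
the same matrix in card shuffling. This note gives a short explanation of the
coincidence.

Here is a sum of five decimal numbers, with the carries in the top row:
\begin{equation*}
\begin{array}{cccc}
\mathit{1}&\mathit{3}&\mathit{2}&\\
&2&8&7\\
&3&9&5\\
&2&5&4\\
&0&7&5\\
&5&0&3\\ \hline
1&5&1&4
\end{array}
\end{equation*}
The tens column receives a carry of $2$ and passes on a carry of $3$, because
\[
2+(8+9+5+7+0)=10\cdot 3+1 .
\]

In general, fix integers $n,b\geq 1$ and call $0,1,\dots,b-1$ the
\emph{digits}. Add $n$ numbers in base $b$ whose digits are independent and
uniform. Let $\kappa_t$ be the carry out of the $t$-th column from the right,
with $\kappa_0=0$. Each column brings fresh digits $X_1,\dots,X_n$, so the
carries are a Markov chain on $\{0,\dots,n-1\}$ with transition matrix
\begin{equation}\label{P}
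P_b(i,j)=\PP\left(\left\lfloor\frac{i+X_1+\cdots+X_n}{b}\right\rfloor=j\right).
\end{equation}
This is Holte's matrix. He evaluated it as
\[
P_b(i,j)=\frac1{b^n}\sum_{r=0}^{j-\lfloor i/b\rfloor}(-1)^r
\binom{n+1}{r}\binom{n-1-i+(j+1-r)b}{n},
\]
but we shall need only the definition \eqref{P}.

Several routes lead from this matrix to shuffling. The proof in \cite{DF1}
handles all the columns together. It builds two bijections on arrays of digits,
the bar map and the star map, and its key lemma identifies a product of
shuffles with the lexicographic sorting of a starred array. Nakano and Sadahiro
\cite{NS} extend that construction to colored permutations. A generating
function argument in \cite{DF2} compares the two processes at a fixed time.
Novelli and Thibon \cite{NT} obtain the matrix by a brief computation in the
Eulerian algebra. These last two arguments rest on the rule for composing
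shuffles and on the formula for a shuffle in terms of descents, and they finish
by recognizing Holte's alternating sum.

The proof below needs no arrays, no composition rule and no enumeration. Its
idea is that \emph{a descent is a borrow in a subtraction}, and that the $n$
subtractions involved add up to one column of an addition. Section \ref{sec2}
describes the shuffles and states the theorem, and Section \ref{sec3} proves
it. The last two sections draw consequences and are not used in the proof.

\section{Shuffling Cards}\label{sec2}

In a \emph{$b$-shuffle} \cite{BD}, a deck of $n$ cards is cut into packets
numbered $0,\dots,b-1$ from the top, the sizes $n_0,\dots,n_{b-1}$ having
probability $\binom{n}{n_0,\dots,n_{b-1}}/b^n$. Cards then fall one at a time
from the bottoms of the packets, each packet being chosen with probability
proportional to its current size. The case $b=2$ is the
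Gilbert--Shannon--Reeds riffle shuffle.

We use the standard encoding of a shuffle by digits. Let $A_k$ be the number of
the packet that supplies the $k$-th card of the new deck. Given the cut, each
order of falling has probability $n_0!\cdots n_{b-1}!/n!$. Hence
$A=(A_1,\dots,A_n)$ is uniform on $\{0,\dots,b-1\}^n$. Let $\pi_A(k)$ be the
old position of the card now in position $k$. Since each packet keeps its
internal order, the permutation $\pi_A\in S_n$ is determined by
\begin{equation}\label{order}
\pi_A(k)<\pi_A(l)\iff A_k<A_l,\ \text{ or }\ A_k=A_l\text{ and }k<l .
\end{equation}
For instance, $A=(1,8,1,3,8)$ gives $\pi_A=1\,4\,2\,3\,5$. Write $Q_b$ for the
law of $\pi_A$.

As in \cite{DF1}, successive $b$-shuffles starting from $\tau_0$ are the
permutations
\begin{equation}\label{walk}
\tau_t=\eta_t\,\tau_{t-1}\qquad(t\geq1),
\end{equation}
where $\eta_1,\eta_2,\dots$ are independent with law $Q_b$, and
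$(\eta\tau)(k)=\eta(\tau(k))$. (Section \ref{sec5} treats the opposite order of
multiplication.) The number of \emph{descents} $d(\sigma)$ is the number of
$k\in\{2,\dots,n\}$ with $\sigma(k)<\sigma(k-1)$.

The following statement contains Theorems 2.1 and 3.1 of \cite{DF1}, numbered
as in the June 2008 preprint.

\begin{theorem}[Diaconis--Fulman]\label{main}
For every $\tau_0\in S_n$, the sequence $d(\tau_0),d(\tau_1),\dots$ is a Markov
chain with transition matrix $P_b$. In particular, if $\tau_0$ is the identity,
then for all $m$ and all $i_1,\dots,i_m$,
\[
\PP\bigl(d(\tau_1)=i_1,\dots,d(\tau_m)=i_m\bigr)
=\PP(\kappa_1=i_1,\dots,\kappa_m=i_m).
\]
\end{theorem}

\section{A Bijective Proof}\label{sec3}

The lemma turns one shuffle into one column of digits. The old number of
descents is carried in, and the new number is carried out.

\begin{lemma}\label{key}
For each $\sigma\in S_n$ there is a bijection $A\mapsto X$ of
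$\{0,\dots,b-1\}^n$ with itself such that
\[
d(\pi_A\sigma)=\left\lfloor\frac{d(\sigma)+X_1+\cdots+X_n}{b}\right\rfloor .
\]
\end{lemma}

\begin{proof}
Put $\sigma'=\pi_A\sigma$ and $a_k=A_{\sigma(k)}$. For $k\geq2$ let $e_k$ and
$e_k'$ be the indicators of $\sigma(k)<\sigma(k-1)$ and
$\sigma'(k)<\sigma'(k-1)$, and set $a_0=e_1=e_1'=0$. Define
\[
X_k=(a_k-a_{k-1}-e_k)\bmod b\qquad(1\leq k\leq n).
\]
Since $\sigma$ is fixed, $X$ determines $a_1,a_2,\dots,a_n$ in turn, and
therefore $A$. So $A\mapsto X$ is a bijection.

By \eqref{order}, $e_k'=1$ exactly when $a_k<a_{k-1}$, or $a_k=a_{k-1}$ and
$e_k=1$. In other words, $e_k'=1$ exactly when $a_k-a_{k-1}-e_k$ is negative.
This integer lies between $-b$ and $b-1$, so
\begin{equation}\label{borrow}
X_k=a_k-a_{k-1}-e_k+b\,e_k' .
\end{equation}
Summing over $k=1,\dots,n$ gives
\begin{equation}\label{column}
d(\sigma)+X_1+\cdots+X_n=b\,d(\sigma')+a_n .
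\end{equation}
As $0\leq a_n<b$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $A$ is uniform then so is $X$. Thus Lemma \ref{key} and \eqref{P} give, for
every $\sigma\in S_n$ and for $\eta$ with law $Q_b$,
\begin{equation}\label{step}
\PP\bigl(d(\eta\sigma)=j\bigr)=P_b\bigl(d(\sigma),j\bigr).
\end{equation}
Since $\eta_t$ is independent of $\tau_0,\dots,\tau_{t-1}$, the chance that
$d(\tau_t)=j$ given these permutations is $P_b(d(\tau_{t-1}),j)$. It depends on
them only through $d(\tau_{t-1})$, which proves the first claim. The second
follows because $d(\id)=0=\kappa_0$.
\end{proof}

{\it Example:} Take $n=5$, $b=10$, $\sigma=5\,2\,4\,1\,3$ and $A=(1,8,1,3,8)$.
Then
\[
\begin{array}{ccc|rc|cc}
\sigma(k)&e_k&a_k&a_k-a_{k-1}-e_k&X_k&e_k'&\sigma'(k)\\ \hline
5&0&8& 8&8&0&5\\
2&1&8&-1&9&1&4\\
4&0&3&-5&5&1&3\\
1&1&1&-3&7&1&1\\
3&0&1& 0&0&0&2
\end{array}
\]
The digits $X_k$ form the tens column of the sum in the introduction. Two
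descents become three, just as the carry $2$ became the carry $3$.

\medskip
{\it Remarks:}
\begin{enumerate}
\item Equation \eqref{borrow} is the school rule for subtracting the digit
$a_{k-1}$ from $a_k$, with incoming borrow $e_k$ and outgoing borrow $e_k'$.

\item When $\sigma$ is the identity, every $e_k$ vanishes. The lemma is then
the known fact that carries in one column are descents of its running sums mod
$b$. This is the bar map of \cite{DF1} (see also \cite{BDF} and
\cite[Section 3.2]{NS}), and its continuous version goes back to Stanley
\cite{Stan}. The fact that the descent set itself evolves as a Markov chain is
in Athanasiadis and Diaconis \cite{AD}.

\item What is added here is the term $-e_k$, which makes the one-column
identity valid for every $\sigma$. Earlier shuffles then need not be
remembered, and this is why the star map and the lemma on products of shuffles
drop out. Iterating Lemma \ref{key} from the identity reproduces the
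correspondence of \cite{DF1}, with the $a_k$ as the digits of the running sums.
So the contribution is the one-step argument, and the resulting coupling is
theirs.
\end{enumerate}

\section{Applications to Carries and Shuffling}\label{sec4}

Because \eqref{step} holds for every $\sigma$, a basic formula of each subject
can be read off from the other.

\begin{cor}[Holte \cite{Holte}]
The law of the number of descents of a uniform permutation in $S_n$ is
stationary for $P_b$.
\end{cor}

\begin{proof}
Average \eqref{step} over $\sigma$. If $\sigma$ is uniform and independent of
$\eta$, then $\eta\sigma$ is uniform too.
\end{proof}

\begin{cor}[Bayer--Diaconis \cite{BD}]
For every $\sigma\in S_n$,
\[
Q_b(\sigma^{-1})=\frac1{b^n}\binom{n+b-1-d(\sigma)}{n}.
\]
\end{cor}

\begin{proof}
Only the identity has no descents, so \eqref{step} gives
$Q_b(\sigma^{-1})=P_b(d(\sigma),0)$. By \eqref{P}, this is $b^{-n}$ times the
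number of solutions of $X_1+\cdots+X_n\leq b-1-d(\sigma)$ in digits. The bounds
$X_k\leq b-1$ are automatic, and the number of solutions in nonnegative
integers is the stated binomial coefficient.
\end{proof}

\section{A Related Process}\label{sec5}

In \eqref{walk}, $\tau_t(k)$ may be read as the position of card $k$ after $t$
inverse shuffles. If one instead lists the cards from top to bottom after each
forward shuffle, the lists satisfy $w_t=w_{t-1}\eta_t$. Started from the
identity, $w_t$ and $\tau_t$ have the same law at each fixed time, but in
general they differ as processes. It is known that the choice of side does not
affect the descent chain; see \cite[Section 3]{NT} and \cite[Section 6.2]{Pang}
for algebraic treatments. For completeness we deduce this from \eqref{step}.

\begin{prop}
Theorem \ref{main} also holds with $w_t$ in place of $\tau_t$.
\end{prop}

\begin{proof}
First recall Holte's identity $P_cP_b=P_{bc}$ for integers $b,c\geq1$. It holds
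because
\[
\left\lfloor\frac{\lfloor(i+\sum_kY_k)/c\rfloor+\sum_kX_k}{b}\right\rfloor
=\left\lfloor\frac{i+\sum_k(Y_k+cX_k)}{bc}\right\rfloor ,
\]
and $Y_k+cX_k$ is a uniform digit in base $bc$ when $Y_k$ and $X_k$ are
independent uniform digits in bases $c$ and $b$. In particular $P_b$ and $P_c$
commute.

Fix $\sigma$ with $d(\sigma)=i$, let $\eta$ have law $Q_b$, and put
$q(j)=\PP(d(\sigma\eta)=j)$. As in the proof of Theorem \ref{main}, it is
enough to show that $q(j)=P_b(i,j)$. Let $\rho$ have law $Q_c$ and be
independent of $\eta$. The events $\rho\sigma\eta=\id$ and $\eta\rho\sigma=\id$
coincide. Computing the probability of each by \eqref{step} gives
\[
\sum_jq(j)P_c(j,0)=(P_cP_b)(i,0)=\sum_jP_b(i,j)P_c(j,0).
\]
By \eqref{P}, $P_c(j,0)$ is nonzero exactly when $j<c$. Taking $c=1,2,\dots,n$
in turn therefore gives $q(j)=P_b(i,j)$ for $j=0,1,\dots,n-1$.
\end{proof}

\end{document}
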